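\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,esint,enumitem}
\usepackage[headings]{fullpage}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\MM{{\mathbb M}}
\def\eps{\varepsilon}
\def\mm{{\rm m}}
\def\dd{{\rm d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[A short proof of relaxation in Cheeger-Sobolev spaces]{A short proof of the relaxation theorem for nonconvex unbounded integrals in Cheeger-Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the relaxation theorem of Anza Hafsa and Mandallena for unbounded integrals in Cheeger-Sobolev spaces from one cut-off estimate and one Vitali covering. Their formula relies on affine functions having constant gradient. We show that it can fail without this property, and we also give a formula valid for arbitrary Cheeger charts.
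\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the $L^p_\mu$-relaxation of the functional
\begin{equation}\label{integral}
u\mapsto\int_X L(x,\nabla_\mu u(x))\,d\mu(x),\qquad u\in W^{1,p}_\mu(X;\RR^m).
\end{equation}
Here $X$ is a compact length space with a doubling measure $\mu$ and a weak $(1,p)$-Poincar\'e inequality, $\nabla_\mu$ is Cheeger's gradient, and the Borel integrand $L$ may be nonconvex and may take the value $\infty$.

Anza Hafsa and Mandallena treated integrands with $p$-growth in \cite{AHM15}. In \cite[Theorem 2.7]{AHM16} they turned to integrands which are radially uniformly upper semicontinuous (ru-usc, a notion from \cite{AH10}) and comparable to an integrand $G$ with a weak convexity property. For $p$ larger than the doubling dimension, their theorem represents the relaxation of \eqref{integral} as
\[
\int_X\liminf_{t\to1^-}\mathcal Q_\mu L(x,t\nabla_\mu u(x))\,d\mu(x),
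\]
where $\mathcal Q_\mu L$ is defined by Dirichlet problems on small balls. They later studied $\Gamma$-convergence in the same setting \cite{AHM24}. The proof in \cite{AHM16} has six steps. It localizes the relaxed functional, proves by the De Giorgi-Letta lemma that the result is a measure, and compares it with a second relaxation with boundary conditions. It then identifies this measure with a Vitali envelope, differentiates the envelope, and passes to affine boundary data. Four cut-off arguments are needed, two of them with slicing.

Our contribution is a proof which needs no localized relaxation, no De Giorgi-Letta lemma, no slicing and no Vitali envelope. Let $h$ be the density of the limiting energy measure of an optimal sequence for $u$, and let $f$ be the density predicted by the Dirichlet problems. A cut-off estimate gives $f\le h$. The same estimate and a Vitali covering bound the relaxed energy by $\int\psi\,d\mu$, where $\psi$ is the largest measurable minorant of $f$. As $\int h\,d\mu$ is at most the relaxed energy, we get $\psi=f=h$ almost everywhere. This proves at once that $f$ is measurable and that it represents the relaxation.

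The ingredients have known origins. The inequality $f\le h$ is an instance of the blow-up method of Fonseca and M\"uller \cite{FM92}. Covering by balls on which Dirichlet problems are almost solved is the idea of Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM98}. The use of a dilation $t<1$ to absorb the gradient of the cut-off function is taken from \cite{AHM11,AHM16}. The closest predecessor of our argument is the Euclidean paper \cite{AHM12}, which already combines these ideas without first proving that the relaxed functional is a measure. Its upper bound still goes through a Vitali envelope, which the comparison $\psi\le f\le h$ allows us to avoid.

One point in the statement needs care. It is asserted in \cite[Proposition 3.7(d)]{AHM16}, and used in the proof there, that the affine approximation of $u$ at $x$ has constant gradient. In general this holds only on the chart containing $x$, which is merely a measurable set. We record a local form of the assertion as property (A), and prove the theorem of \cite{AHM16} with this same input (Theorem \ref{main}). The input cannot be discarded, since the formula as printed is false for certain charts on the unit square (Example \ref{example}). The proof itself does not use (A), and it yields an integral representation for arbitrary charts (Theorem \ref{general} and Corollary \ref{anyatlas}).

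The paper is arranged as follows. Section 2 states the results, reduces them to Theorem \ref{general}, and gives the example. Section 3 recalls standard facts and proves the cut-off estimate. Theorem \ref{general} is proved in Section 4.

\subsubsection*{Notation}
We write $Q_\rho(x):=\{d(x,\cdot)<\rho\}$ and $\overline Q_\rho(x):=\{d(x,\cdot)\le\rho\}$. For $\tau\in\,]0,1[$, the set $R_{\tau,\rho}(x):=\overline Q_\rho(x)\setminus Q_{\tau\rho}(x)$ is a closed annulus. The center $x$ is omitted when it is clear. The symbol $\fint$ denotes a mean value, $\|\cdot\|_p$ is the norm of $L^p_\mu$, and ``a.e.'' refers to $\mu$.

\section{Main results}

\subsection{Setting of the problem}
Let $(X,d)$ be a compact length space with more than one point, and let $\mu\neq0$ be a positive Radon measure on $X$. We assume that there are $C_d,C_P>0$, $\sigma\ge1$ and $p\in\,]1,\infty[$ such that
\[
\mu(Q_{2\rho}(x))\le C_d\,\mu(Q_\rho(x)),\qquad
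\fint_{Q_\rho(x)}\Big|v-\fint_{Q_\rho(x)}v\,d\mu\Big|\,d\mu\le C_P\,\rho\Big(\fint_{Q_{\sigma\rho}(x)}g^p\,d\mu\Big)^{1/p}
\]
for all balls, all $v\in L^p_\mu(X)$ and all upper gradients $g$ of $v$. Throughout,
\[
p>\kappa:=\log_2C_d .
\]
We fix a Cheeger atlas $\{(X_k,\pi^k)\}_k$, see \S\ref{cheeger}. We abbreviate $W^{1,p}_\mu(X;\RR^m)$ to $W$ and $W^{1,p}_{\mu,0}(A;\RR^m)$ to $W_0(A)$. Gradients take values in the Euclidean space $\MM$ of $m\times N$ matrices. Given a Borel integrand $L:X\times\MM\to[0,\infty]$, we put
\[
E(u,B):=\int_BL(y,\nabla_\mu u(y))\,d\mu(y),\qquad
\overline E(u):=\inf\Big\{\liminf_{n\to\infty}E(u_n,X):u_n\in W,\ \|u_n-u\|_p\to0\Big\}
\]
for $u\in W$ and Borel sets $B\subset X$. The property mentioned in the introduction is the following.
\begin{itemize}
\item[(A)] For each $u\in W$ and a.e.\ $x$ there is $u_x\in W$ such that $\nabla_\mu u_x=\nabla_\mu u(x)$ a.e.\ in a neighborhood of $x$, and $\sup_{Q_\rho(x)}|u-u_x|=o(\rho)$ as $\rho\to0$.
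\end{itemize}
This is \cite[Proposition 3.7(d)]{AHM16}, with a neighborhood of $x$ in place of all of $X$. By Lemma \ref{diff}, it holds whenever the sets $X_k$ are open up to null sets.

\subsection{Growth and ru-usc conditions}
The hypotheses below are those of \cite{AHM16}. There are a Borel integrand $G:X\times\MM\to[0,\infty]$ and constants $c,r,\gamma,\alpha,\beta>0$ such that, for all $x\in X$, $\xi,\zeta\in\MM$ and $t\in\,]0,1[$,
\begin{gather}
G(x,\xi)\ge c|\xi|^p,\label{H1}\\
\sup\nolimits_{|\eta|\le r}G(\cdot,\eta)\in L^1_\mu(X),\label{H2}\\
G(x,t\xi+(1-t)\zeta)\le\gamma\big(1+G(x,\xi)+G(x,\zeta)\big),\label{H3}\\
\alpha G(x,\xi)\le L(x,\xi)\le\beta\big(1+G(x,\xi)\big).\label{H4}
\end{gather}
Moreover, $L$ is ru-usc: for some $a\in L^1_\mu(X;]0,\infty])$,
\begin{equation}\label{H5}
\limsup_{t\to1^-}\ \sup_{x\in X}\ \sup_{\{\xi:L(x,\xi)<\infty\}}\frac{L(x,t\xi)-L(x,\xi)}{a(x)+L(x,\xi)}\le0.
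\end{equation}
Let $\mathcal G$ and $\overline{\mathcal G}$ be defined as $E(\cdot,X)$ and $\overline E$, with $G$ in place of $L$. Let $\mathfrak G,\overline{\mathfrak G}\subset W$ be the sets on which they are finite. The last two hypotheses are
\begin{gather}
\mathfrak G=\overline{\mathfrak G},\label{H6}\\
\lim_{\rho\to0}\fint_{Q_\rho(x)}\big|G(y,\nabla_\mu u(x))-G(x,\nabla_\mu u(x))\big|\,d\mu(y)=0\quad\text{for all $u\in\mathfrak G$ and a.e.\ $x$.}\label{H7}
\end{gather}

\subsection{Integral representation theorems}
Define
\begin{gather}
\mathcal Q_\mu L(x,\xi):=\limsup_{\rho\to0}\ \inf_{w\in W_0(Q_\rho(x))}\fint_{Q_\rho(x)}L(y,\xi+\nabla_\mu w(y))\,d\mu(y),\label{cell}\\
\widehat{\mathcal Q_\mu L}(x,\xi):=\liminf_{t\to1^-}\mathcal Q_\mu L(x,t\xi).\nonumber
\end{gather}
The following is \cite[Theorem 2.7]{AHM16}, with (A) made explicit.

\begin{theorem}\label{main}
Assume {\rm(A)} and \eqref{H1}--\eqref{H7}. Then
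\begin{equation}\label{formula}
\overline E(u)=\begin{cases}\displaystyle\int_X\widehat{\mathcal Q_\mu L}(x,\nabla_\mu u(x))\,d\mu(x)&\text{if }u\in\mathfrak G,\\[2mm] \infty&\text{if }u\in W\setminus\mathfrak G.\end{cases}
\end{equation}
\end{theorem}

Only two features of $u_x$ matter in the proof, and we give them a name.

\begin{definition}
A Borel measure $\lambda$ on $X$ \emph{has a density at $x$} if $\lambda(Q_\rho(x))/\mu(Q_\rho(x))$ has a finite limit as $\rho\to0$. A function $z\in W$ is \emph{tangent to $u\in W$ at $x$} if $\sup_{Q_\rho(x)}|u-z|=o(\rho)$ and the measure $G(\cdot,\nabla_\mu z)\mu$ has a density at $x$.
\end{definition}

By Lebesgue's differentiation theorem, every $u\in\mathfrak G$ is tangent to itself at a.e.\ point. For $z\in W$ and $A$ open, let $\mm(z,A):=\inf\{E(z+w,A):w\in W_0(A)\}$, and put
\[
\dd^-(z,x):=\liminf_{\rho\to0}\frac{\mm(z,Q_\rho(x))}{\mu(Q_\rho(x))},\qquad
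\dd^+(z,x):=\limsup_{\rho\to0}\frac{\mm(z,Q_\rho(x))}{\mu(Q_\rho(x))}.
\]

\begin{theorem}\label{general}
Assume \eqref{H1}--\eqref{H5} and let $u\in\mathfrak G$. There is $h\in L^1_\mu(X)$ such that $\overline E(u)=\int_Xh\,d\mu$ and, for a.e.\ $x$,
\[
h(x)=\lim_{t\to1^-}\dd^-(tz,x)=\lim_{t\to1^-}\dd^+(tz,x)\quad\text{for every $z$ tangent to $u$ at $x$.}
\]
\end{theorem}

\begin{proof}[\bf Proof of Theorem \ref{main}]
If $u\notin\mathfrak G$, then $\overline E(u)\ge\alpha\overline{\mathcal G}(u)=\infty$ by \eqref{H4} and \eqref{H6}. Let $u\in\mathfrak G$. For a.e.\ $x$ we have $G(x,\nabla_\mu u(x))<\infty$, so (A) and \eqref{H7} show that $u_x$ is tangent to $u$ at $x$. Since $\nabla_\mu u_x=\nabla_\mu u(x)$ near $x$, we have $\dd^+(tu_x,x)=\mathcal Q_\mu L(x,t\nabla_\mu u(x))$. Theorem \ref{general} then gives $h(x)=\widehat{\mathcal Q_\mu L}(x,\nabla_\mu u(x))$ for a.e.\ $x$.
\end{proof}

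To treat an arbitrary atlas, set $\ell_{x,\xi}(y):=\xi\,(\pi^k(y)-\pi^k(x))$ for $x\in X_k$ and $\xi\in\MM$.

\begin{corollary}\label{anyatlas}
Assume only \eqref{H1}--\eqref{H6}. Then \eqref{formula} holds with $\widehat{\mathcal Q_\mu L}(x,\xi)$ replaced by
\[
\inf\Big\{\liminf_{t\to1^-}\dd^+(tz,x):z\text{ is tangent to }\ell_{x,\xi}\text{ at }x\Big\}.
\]
If \eqref{H7} holds with $G(y,\nabla_\mu\ell_{x,\nabla_\mu u(x)}(y))$ as its first term, then \eqref{formula} also holds with $\xi+\nabla_\mu w$ replaced by $\nabla_\mu(\ell_{x,\xi}+w)$ in \eqref{cell}.
\end{corollary}

\begin{proof}
The case $u\notin\mathfrak G$ is as above. Let $u\in\mathfrak G$. By Lemma \ref{diff}, for a.e.\ $x$ a function $z$ is tangent to $\ell_{x,\nabla_\mu u(x)}$ at $x$ exactly when $z+u(x)$ is tangent to $u$ at $x$. One such function is $u-u(x)$. Under the extra hypothesis, $\ell_{x,\nabla_\mu u(x)}$ is another. Adding a constant does not change $\dd^+$, so Theorem \ref{general} gives both assertions.
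\end{proof}

\subsection{The role of property (A)}
The following example is not needed for the proofs.

\begin{example}\label{example}
\emph{Conditions \eqref{H1}--\eqref{H7} alone do not imply \eqref{formula}.}
Take $X=[0,1]^2$ with the Euclidean distance and Lebesgue measure, so that $C_d=4$. Let $p=3$ and $m=1$. Choose a dense open set $U\subset\,]0,1[$ of measure at most $\frac12$, and put
\[
X_2:=U\times[0,1],\quad X_1:=X\setminus X_2,\quad\pi^1(y):=(y_1,y_2),\quad\pi^2(y):=(y_1,-y_2).
\]
This is a Cheeger atlas, and $W$ is the usual Sobolev space. We have $\nabla_\mu v=(\partial_1v,\partial_2v)$ on $X_1$ and $\nabla_\mu v=(\partial_1v,-\partial_2v)$ on $X_2$. Let
\[
G(\xi):=|\xi|^3,\qquad L(\xi):=|\xi|^3+5(1-\xi_2^2)\qquad\text{if }|\xi_2|\le1,
\]
and $G=L=\infty$ otherwise. The integrand $G$ is convex, lower semicontinuous and independent of $x$, and $L(t\xi)\le L(\xi)+5(1-t^2)$. Hence \eqref{H1}--\eqref{H7} hold. The function $u(y):=y_2/2$ belongs to $\mathfrak G$ and is a uniform limit of functions of $y_2$ with slopes $\pm1$. Thus $\overline E(u)\le1$.

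Let $s\in\,]0,\frac12[$, let $Q$ be a ball in the open square, and let $w\in W_0(Q)$ be such that $\int_QL((0,s)+\nabla_\mu w)\,d\mu<\infty$. Then $\partial_2w\ge s-1$ a.e.\ in $X_2$. So $w+(1-s)y_2$ is nondecreasing on almost every vertical segment of $X_2$. These segments are dense and $w$ is continuous, so the same holds on every vertical segment of $X$. Consequently $q:=s+\partial_2w$ lies in $[2s-1,1]$ a.e.\ in $X_1\cap Q$, and there $1-q^2\ge2s(1-q)$. As $X_1$ is a union of vertical segments, $\int_{X_1\cap Q}\partial_2w\,d\mu=0$. Therefore
\[
\int_QL((0,s)+\nabla_\mu w)\,d\mu\ge10s(1-s)\,\mu(X_1\cap Q).
\]
Shrinking $Q$ to a density point of $X_1$ and letting $s\to\frac12$, we get $\widehat{\mathcal Q_\mu L}(x,\nabla_\mu u(x))\ge\frac52$ for a.e.\ $x\in X_1$. The right-hand side of \eqref{formula} is thus at least $\frac54>\overline E(u)$.
\end{example}

\section{Auxiliary results}

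\subsection{Cheeger-Sobolev spaces}\label{cheeger}
By \cite[Theorem 4.38]{Che99} (see also \cite{Kei04}), there are countably many disjoint measurable sets $X_k$ covering almost all of $X$, and Lipschitz maps $\pi^k:X\to\RR^{N(k)}$ with $N(k)\le N$, with the following property. For each Lipschitz function $\varphi$ and a.e.\ $x\in X_k$ there is a unique $D_\mu\varphi(x)\in\RR^{N(k)}$ such that
\[
\varphi(y)=\varphi(x)+D_\mu\varphi(x)\cdot(\pi^k(y)-\pi^k(x))+o(d(x,y)).
\]
We view $\RR^{N(k)}$ as a subspace of $\RR^N$. The operator $D_\mu$ is linear, obeys the product rule, and $D_\mu\varphi=0$ a.e.\ on any set where $\varphi$ is constant. As in \cite{AHM16}, the atlas is normalized so that, for some $\theta\ge1$,
\[
\theta^{-1}\Lip\varphi\le|D_\mu\varphi|\le\theta\Lip\varphi\quad\text{a.e.,}
\]
where $\Lip\varphi$ is the pointwise Lipschitz constant.

Applying $D_\mu$ to each component defines $\nabla_\mu$ on Lipschitz maps $X\to\RR^m$. This operator is closable in $L^p_\mu$ \cite[Theorem 10]{FHK99}, and $W$ is the completion of the Lipschitz maps for the norm $\|v\|_p+\|\nabla_\mu v\|_p$. For $A$ open, $W_0(A)$ is the closure in $W$ of the Lipschitz maps vanishing outside $A$.

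Since $p>\kappa$, Morrey's inequality \cite[Theorem 5.1]{HK00} holds. That is, every $v\in W$ has a continuous representative, which we always use, and for all balls
\begin{equation}\label{morrey}
\osc_{Q_\rho(x)}v\le K_0\,\rho\Big(\fint_{Q_{5\sigma\rho}(x)}|\nabla_\mu v|^p\,d\mu\Big)^{1/p}.
\end{equation}
Iterating the doubling condition gives $\mu(Q_\rho(x))\ge c_0\rho^\kappa$ for $\rho\le\diam X$, with $c_0>0$. Hence, for such $\rho$,
\begin{equation}\label{holder}
\osc_{Q_\rho(x)}v\le K\rho^{1-\kappa/p}\|\nabla_\mu v\|_p .
\end{equation}
We use the following consequences.
\begin{enumerate}[label={\rm(S\arabic*)},leftmargin=*]
\item\label{S1} If $\|v_n-v\|_p\to0$ and $\sup_n\|\nabla_\mu v_n\|_p<\infty$, with $v_n,v\in W$, then $v_n\to v$ uniformly. Indeed, by \eqref{holder},
\[
\sup|v_n-v|\le K\rho^{1-\kappa/p}\|\nabla_\mu(v_n-v)\|_p+(c_0\rho^\kappa)^{-1/p}\|v_n-v\|_p .
\]
\item\label{S2} If $w\in W_0(A)$, then $w=0$ outside $A$ and $\nabla_\mu w=0$ a.e.\ outside $A$. If $v\in W$ and $\varphi$ is Lipschitz and vanishes outside $A$, then $\varphi v\in W_0(A)$ and $\nabla_\mu(\varphi v)=\varphi\nabla_\mu v+v\otimes D_\mu\varphi$. Both facts pass to the limit from Lipschitz maps.
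\item\label{S3} If $w\in W_0(Q_\rho(x))$ and $2\rho<\diam X$, then $\sup|w|\le K(2\rho)^{1-\kappa/p}\|\nabla_\mu w\|_p$. Indeed, $X$ is connected, so $Q_{2\rho}(x)$ contains a point at distance $\rho$ from $x$, and $w$ vanishes there.
\end{enumerate}

The next lemma is due to Bj\"orn \cite{Bjo00}. It is not needed for Theorems \ref{main} and \ref{general}.

\begin{lemma}\label{diff}
Let $u\in W$. For a.e.\ $x\in X_k$, the map $\ell:=\ell_{x,\nabla_\mu u(x)}$ satisfies $\nabla_\mu\ell=\nabla_\mu u(x)$ a.e.\ in $X_k$ and $\sup_{Q_\rho(x)}|u-u(x)-\ell|=o(\rho)$.
\end{lemma}

\begin{proof}
The first assertion follows from the uniqueness of $D_\mu$. Since $\nabla_\mu\ell$ is bounded, we have $\fint_{Q_\rho(x)}|\nabla_\mu(u-\ell)|^p\,d\mu\to0$ when $x$ is also a density point of $X_k$ and an $L^p$-Lebesgue point of $\nabla_\mu u$. Now apply \eqref{morrey} to $u-\ell$.
\end{proof}

\subsection{Balls and annuli}
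We recall three facts about doubling measures. The first two are in \cite[\S3.4]{HKST15}. The third uses the length property, see \cite{CM98} and \cite[Corollary 2.2]{Buc99}.
\begin{enumerate}[label={\rm(M\arabic*)},leftmargin=*]
\item\label{M1} Let $S\subset X$ be any set. A family of closed balls containing arbitrarily small balls centered at each point of $S$ has a countable disjoint subfamily which covers $S$ up to a null set.
\item\label{M2} A finite Borel measure $\lambda$ has a density at a.e.\ point, equal to the Radon-Nikodym derivative of its absolutely continuous part.
\item\label{M3} There are $C_a,\delta>0$ such that $\mu(Q_\rho(x)\setminus Q_{\tau\rho}(x))\le C_a(1-\tau)^\delta\mu(Q_\rho(x))$ for all $x\in X$, $\rho>0$ and $\tau\in\,]0,1[$.
\end{enumerate}
By \ref{M3}, spheres are $\mu$-null. An open ball is a monotone limit of closed balls and conversely, so densities may be computed with either kind.

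Call a measure $\lambda$ \emph{thin at $x$} if
\[
\lim_{\tau\to1^-}\limsup_{\rho\to0}\frac{\lambda(R_{\tau,\rho}(x))}{\mu(Q_\rho(x))}=0.
\]
If $\lambda$ has density $l$ at $x$, then $\lambda(R_{\tau,\rho})=l\,\mu(Q_\rho\setminus Q_{\tau\rho})+o(\mu(Q_\rho))$ as $\rho\to0$. Thus, by \ref{M3},
\begin{equation}\label{thin}
\text{a measure dominated by one with a density at $x$ is thin at $x$.}
\end{equation}

\subsection{The cut-off estimate}
Assume \eqref{H1}--\eqref{H5}, and set
\[
b:=1+a+\sup_{|\eta|\le r}G(\cdot,\eta)\in L^1_\mu(X),\qquad F(y,\xi):=L(y,\xi)+b(y).
\]
Replacing $L$ by $F$ adds $\int_Xb\,d\mu$ to $\overline E$. At each Lebesgue point $x$ of $b$, it adds $b(x)$ to $\dd^\pm(z,x)$ for every $z$. It therefore suffices to prove the conclusion of Theorem \ref{general} for $F$. \emph{From now on, $E$, $\overline E$, $\mm$ and $\dd^\pm$ are formed with $F$.}

By \eqref{H1} and \eqref{H4},
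\begin{equation}\label{F1}
\alpha c|\xi|^p\le F(y,\xi)\le(1+\beta)\big(b(y)+G(y,\xi)\big).
\end{equation}
By \eqref{H5} and $a\le b$, for each $\eps\in\,]0,1[$ there is $t_\eps\in\,]1-\eps,1[$ such that
\begin{equation}\label{F2}
F(y,t\xi)\le(1+\eps)F(y,\xi)\quad\text{for all }t\in[t_\eps,1[,\ y\in X,\ \xi\in\MM.
\end{equation}
Finally, there is $C=C(\alpha,\beta,\gamma)$ such that, for $t\in\,]0,1[$, $s\in[0,1]$ and $|\eta|\le r$,
\begin{equation}\label{F3}
F\big(y,t(s\xi+(1-s)\zeta)+(1-t)\eta\big)\le C\big(F(y,\xi)+F(y,\zeta)\big).
\end{equation}
To see this, use \eqref{F1}, then \eqref{H3} twice, and then $1+G(y,\eta)\le b(y)\le F(y,\xi)$ and $\alpha G\le F$.

\begin{lemma}\label{cutoff}
Let $x\in X$, $\rho>0$, $\eps,\tau\in\,]0,1[$ and $t\in[t_\eps,1[$, and write $R:=R_{\tau,\rho}(x)$. If $v,z\in W$ satisfy
\begin{equation}\label{close}
|v-z|\le\theta^{-1}r(1-t)(1-\tau)\rho\quad\text{on }R,
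\end{equation}
then
\[
\mm(tz,Q_\rho)\le(1+\eps)E(v,Q_{\tau\rho})+C\big(E(v,R)+E(z,R)\big).
\]
\end{lemma}

\begin{proof}
Let $\varphi:=\min\big\{1,\frac{(\rho-d(x,\cdot))^+}{(1-\tau)\rho}\big\}$, so that $|D_\mu\varphi|\le\frac{\theta}{(1-\tau)\rho}$ a.e. By \ref{S2}, the function $w:=t\varphi(v-z)$ belongs to $W_0(Q_\rho)$, and
\[
\nabla_\mu(tz+w)=t\big(\varphi\nabla_\mu v+(1-\varphi)\nabla_\mu z\big)+(1-t)\eta,\qquad\eta:=\frac t{1-t}(v-z)\otimes D_\mu\varphi .
\]
On $Q_{\tau\rho}$ this gradient equals $t\nabla_\mu v$, and we use \eqref{F2}. On $Q_\rho\setminus Q_{\tau\rho}\subset R$ we have $|\eta|\le r$ by \eqref{close}, and we use \eqref{F3}.
\end{proof}

\section{Proof of the integral representation theorem}

We prove Theorem \ref{general} in three steps. Let $u\in\mathfrak G$. By \eqref{F1}, $\overline E(u)\le E(u,X)<\infty$. Choose $u_n\in W$ with $\|u_n-u\|_p\to0$ and $E(u_n,X)\to\overline E(u)$. By \eqref{F1} and \ref{S1}, $u_n\to u$ uniformly. Since $X$ is compact, along a subsequence the measures $E(u_n,\cdot)$ converge weakly$^*$ to a measure $\nu$ with $\nu(X)=\overline E(u)$. In particular,
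\begin{equation}\label{closed}
\limsup_{n\to\infty}E(u_n,B)\le\nu(B)\quad\text{for every closed set }B.
\end{equation}
By \ref{M2}, there is a set $X_0$ of full measure at whose points $\nu$, $b\mu$ and $G(\cdot,\nabla_\mu u)\mu$ have densities. Let $h$ be the density of $\nu$. Then
\begin{equation}\label{mass}
\int_Xh\,d\mu\le\nu(X)=\overline E(u).
\end{equation}
At each $x\in X_0$, the function $u$ is tangent to itself. By \eqref{F1} and \eqref{thin}, the measures $\nu$, $E(u,\cdot)$ and $E(z,\cdot)$ are thin at $x\in X_0$ whenever $z$ is tangent to $u$ at $x$.

\medskip
\noindent{\bf Step 1: the lower bound.}
We claim that, for $x\in X_0$ and $z$ tangent to $u$ at $x$,
\begin{equation}\label{step1}
\limsup_{t\to1^-}\dd^+(tz,x)\le h(x).
\end{equation}
Fix $\eps,\tau\in\,]0,1[$ and $t\in[t_\eps,1[$. For all small $\rho$, tangency shows that $|u-z|$ is bounded on $R=R_{\tau,\rho}(x)$ by half the right-hand side of \eqref{close}. For each such $\rho$, Lemma \ref{cutoff} applies to $v=u_n$ once $n$ is large. Letting $n\to\infty$ and using \eqref{closed}, we obtain
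\[
\mm(tz,Q_\rho)\le(1+\eps)\nu(\overline Q_\rho)+C\big(\nu(R)+E(z,R)\big).
\]
Divide by $\mu(Q_\rho)$, and let $\rho\to0$ and then $\tau\to1^-$. The terms on $R$ disappear by thinness. Thus $\dd^+(tz,x)\le(1+\eps)h(x)$ for all $t\in[t_\eps,1[$, which gives \eqref{step1}.

\medskip
\noindent{\bf Step 2: returning to the boundary datum $tu$.}
For $x\in X_0$ put
\[
f(x):=\inf\Big\{\liminf_{s\to1^-}\dd^-(sz,x):z\text{ is tangent to $u$ at $x$}\Big\}.
\]
Then $0\le f\le h$ on $X_0$ by Step 1. We claim that, for all $\eps\in\,]0,1[$ and $x\in X_0$,
\begin{equation}\label{step2}
\dd^-(t_\eps u,x)\le(1+\eps)f(x).
\end{equation}
Fix $z$ tangent to $u$ at $x$, together with $s\in\,]t_\eps,1[$ and $\tau\in\,]0,1[$. Let $w\in W_0(Q_{\tau\rho})$. We apply Lemma \ref{cutoff} with $(t_\eps/s,\ sz+w,\ su)$ in place of $(t,v,z)$. By \ref{S2}, $w$ and $\nabla_\mu w$ vanish on $R=R_{\tau,\rho}(x)$. So tangency gives \eqref{close} for all $\rho$ below a threshold which does not depend on $w$. By \eqref{F2}, $E(sz,R)\le2E(z,R)$ and $E(su,R)\le2E(u,R)$. Taking the infimum over $w$, we find
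\[
\mm(t_\eps u,Q_\rho)\le(1+\eps)\,\mm(sz,Q_{\tau\rho})+2C\big(E(z,R)+E(u,R)\big).
\]
Divide by $\mu(Q_\rho)\ge\mu(Q_{\tau\rho})$, take the lower limit as $\rho\to0$, and let $\tau\to1^-$. By thinness, $\dd^-(t_\eps u,x)\le(1+\eps)\dd^-(sz,x)$. Taking the lower limit as $s\to1^-$ and the infimum over $z$ gives \eqref{step2}.

\medskip
\noindent{\bf Step 3: the upper bound and end of the proof.}
We do not yet know that $f$ is measurable. Consider the class of Borel functions $\psi\ge0$ with $\psi\le f$ a.e. It is stable under countable suprema, and the integrals of its members are at most $\int_Xh\,d\mu$. So it has a member $\psi$ with maximal integral. We claim that
\begin{equation}\label{step3}
\overline E(u)\le\int_X\psi\,d\mu .
\end{equation}

Fix $0<\eps<\min\{1,\frac12\diam X\}$. Let $S$ be the set of Lebesgue points $x\in X_0$ of $\psi$ at which $f(x)<\psi(x)+\eps$. By \eqref{step2}, each $x\in S$ is the center of arbitrarily small balls $Q$ such that
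\begin{equation}\label{good}
\mm(t_\eps u,Q)<(1+\eps)\int_Q(\psi+\eps)\,d\mu .
\end{equation}
By \ref{M1}, and since spheres are null, countably many disjoint such balls $Q^1,Q^2,\dots$, with radii less than $\eps$, cover $S$ up to a null set. They then cover $X$ up to a null set. Indeed, $f\ge\psi+\eps$ a.e.\ on the Borel set $B:=X\setminus\bigcup_iQ^i$. Hence $\psi+\eps\mathbf 1_B$ belongs to our class, and maximality forces $\mu(B)=0$.

Choose $w_i\in W_0(Q^i)$ such that $E(t_\eps u+w_i,Q^i)$ is less than the right-hand side of \eqref{good} for $Q=Q^i$. The measure $E(t_\eps u,\cdot)$ is finite by \eqref{F2} and absolutely continuous, so there is $n$ with $E(t_\eps u,X\setminus\bigcup_{i\le n}Q^i)\le\eps$. By \ref{S2}, the function $v_\eps:=t_\eps u+\sum_{i\le n}w_i\in W$ satisfies
\begin{equation}\label{energy}
E(v_\eps,X)\le(1+\eps)\int_X(\psi+\eps)\,d\mu+\eps .
\end{equation}
By \eqref{F1} and \eqref{energy}, we have $\|\nabla_\mu w_i\|_p\le\|\nabla_\mu(v_\eps-t_\eps u)\|_p\le M$ for $i\le n$, with $M$ independent of $\eps$. The balls being disjoint, \ref{S3} gives
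\[
\sup|v_\eps-t_\eps u|\le KM(2\eps)^{1-\kappa/p}.
\]
Thus $v_\eps\to u$ uniformly as $\eps\to0$, and \eqref{step3} follows from \eqref{energy}.

Since $\psi\le f\le h$ a.e., \eqref{mass} and \eqref{step3} give
\[
\overline E(u)\le\int_X\psi\,d\mu\le\int_Xh\,d\mu\le\overline E(u)<\infty .
\]
Hence $\overline E(u)=\int_Xh\,d\mu$ and $\psi=f=h$ a.e. At any $x\in X_0$ with $f(x)=h(x)$, and for any $z$ tangent to $u$ at $x$, Step 1 yields
\[
h(x)=f(x)\le\liminf_{t\to1^-}\dd^-(tz,x)\le\limsup_{t\to1^-}\dd^+(tz,x)\le h(x).
\]
As $\dd^-\le\dd^+$, both limits exist and equal $h(x)$. This proves Theorem \ref{general}.\qed

\end{document}
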